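\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}
\title{Normal bases and Banach representations in $\C_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Q_p$ and let $L/K$ be a Galois extension with group $G$. Sen's theory determines which finite dimensional representations of $G$ map to the completion $\hL$. In this article, we study the infinite dimensional ones.

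Using locally analytic vectors, we prove that if $G$ is a $p$-adic Lie group with open inertia subgroup, then every equivariant map from an admissible Banach representation to $\hL$ has finite rank. In the other direction, if $L/K$ is deeply ramified, we show that $\hL$ has a topological normal basis modulo a closed subspace, which is necessarily nonzero, and that every separable Banach representation of $G$ is a subquotient of $\hL$. In particular, every $p$-adic Galois representation is a subquotient of $\C_p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ and let $L\subset\overline K$ be a Galois extension of $K$ with group $G$. The normal basis theorem, extended to infinite extensions by Lenstra in \cite{Le85}, identifies the representation $L$ with the space $\CC^\infty(G,K)$ of locally constant functions on $G$. The completion $\hL\subset\C_p$ is harder to describe. Tate proved in \cite{Ta67} that it never contains the cyclotomic character. Sen then showed in \cite{Sen80} that a finite dimensional representation admits a nonzero map to $\C_p$ exactly when $0$ is one of its Sen weights. When $G$ is a $p$-adic Lie group, Berger and Colmez described the locally analytic vectors of $\hL$ in \cite{BC16}. More recently, Gao, Porat and Poyeton proved in \cite{GPP26} that the higher locally analytic vectors vanish, a property which $\hL$ shares with the admissible Banach representations of Schneider and Teitelbaum.

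In this article, we ask which infinite dimensional Banach representations occur in $\hL$, and what remains of the normal basis theorem after completion. We know of no earlier answer to the first question, though we have not seen it posed in print. It turns out that subrepresentations and subquotients behave in opposite ways.

We begin with subrepresentations. The differential equation coming from Sen theory does not by itself impose any finiteness. Indeed, by \cite{BC16} the vectors of $\hL$ with a fixed radius of analyticity look like functions of $\dim G-1$ variables. However, a linear form on an admissible representation has bounded coordinates in an Iwasawa module. This makes it possible to compare the equation at different radii, and the comparison introduces a Frobenius twist. We obtain the following (see Theorem \ref{thmA} and Corollary \ref{cormult}).\\

\textbf{Theorem A. }\emph{Suppose that $G$ is a $p$-adic Lie group whose inertia subgroup is open, and let $\Pi$ be an admissible Banach representation of $G$ over $\Q_p$. Then every continuous equivariant linear map $\Pi\to\C_p$ has finite dimensional image. In particular, if $\Pi$ is topologically irreducible, it embeds in $\C_p$ if and only if it is finite dimensional and has $0$ as a Sen weight.}\\

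When $L$ contains $\mu_{p^\infty}$, the finiteness also holds for maps to $\mathrm B_{\mathrm{dR}}^+$ (Corollary \ref{cordR}). The assumption on inertia cannot be dropped (see \S\ref{examples}). The norms we use on Iwasawa modules are variants of those of \cite{ST03}, and their comparison with the reduction mod $p$ goes back to \cite{ST03} and \cite{AW13}. The idea of extracting $\F_p$-rational information from high $p$-th powers appears in the rigidity theorems of Chai \cite{Ch08} and Ardakov \cite{Ar12}.

Theorem A shows that $\hL$ is far from the space $\CC(G,K)$ of continuous functions. Nevertheless, one half of the normal basis theorem survives, even integrally. Here we only need $L/K$ to be deeply ramified, which is the case for $\overline K$ and for all infinitely ramified $p$-adic Lie extensions (see Theorem \ref{thmB}).\\

\textbf{Theorem B. }\emph{Suppose that $L/K$ is deeply ramified. There is a continuous equivariant $K$-linear map $\hL\to\CC(G,K)$ which sends $\OO_{\hL}$ onto $\CC(G,\OO_K)$ and sends $L$ bijectively to $\CC^\infty(G,K)$. On the other hand, every continuous equivariant $K$-linear map $\CC(G,K)\to\hL$ is zero. In particular, these two representations are not isomorphic.}\\

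This is reminiscent of the theorem of Fresnel and de Mathan that the $p$-adic Fourier transform is surjective but not injective (see \cite{FM78}). For another topological version of the normal basis theorem, see \cite{APZ08}. Our method gives much larger quotients as well. Let $c_0$ be the Banach space of sequences in $K$ which tend to $0$. We prove the following (see Theorem \ref{thmC}).\\

\textbf{Theorem C. }\emph{Suppose that $L/K$ is deeply ramified. There is a nonzero closed $G$-stable $K$-subspace $W\subset\hL$ with the following properties.}
\begin{enumerate}
\item \emph{$\hL/W\cong\CC(G,c_0)$.}
\item \emph{Every separable Banach representation of $G$ over $K$ is isomorphic to a closed subrepresentation of $\hL/W$.}
\item \emph{If $G$ is a $p$-adic Lie group, $W$ has no nonzero locally analytic vector.}\\
\end{enumerate}

Thus every $p$-adic representation of $\Gal(\overline K/K)$ is a subquotient of $\C_p$, whatever its Sen weights are. Moreover, there are nonzero closed Galois stable subspaces of $\C_p$ which Sen theory does not see at all. We do not classify these subspaces, and our methods leave the following open.

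\begin{question}
With $G$ as in Theorem A, can $\hL$ contain a topologically irreducible closed subrepresentation which is not admissible?
\end{question}

\subsection{Structure of the article}
In \S2 we recall the Sen operator of $L/K$ and choose coordinates on $G$ adapted to it. In \S3 we attach a sequence of Banach spaces to an admissible representation and estimate the action of $G$ on them. These estimates are used in \S4 to prove Theorem A. Theorems B and C are proved in \S5, independently of \S\S2--4, and we end that section with some examples.

\subsection{Notations and conventions}
We write $\OO_K$, $\pi$ and $k=\F_q$ for the ring of integers, a uniformizer and the residue field of $K$, and $G_K=\Gal(\overline K/K)$. The valuation $v$ of $\C_p$ satisfies $v(p)=1$. We fix a homomorphism $\Q\to\C_p^\times$, $r\mapsto p^r$, which sends $1$ to $p$.

Representations and linear maps between Banach spaces are always continuous. The group $G$ acts on spaces of functions on $G$ by right translation. We freely use the Ax--Sen--Tate theorem in the form proved in \cite{Ax70}: if $H\subset G_K$ is a closed subgroup and $x\in\C_p$ satisfies $v(gx-x)\geq a$ for all $g\in H$, then $v(x-y)\geq a-p/(p-1)^2$ for some $y\in\overline K^H$. In particular, an equivariant map from a representation of $G$ to $\C_p$ takes values in $\hL$.

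\section{The Sen operator and locally analytic vectors}

Throughout \S\S2--4, $G$ is a $p$-adic Lie group of dimension $d\geq1$ whose inertia subgroup is open, and $\g$ is its Lie algebra. (For $d=0$, admissible representations are finite dimensional.) In this section we record the arithmetic input for Theorem A.

\subsection{The Sen operator}
A vector $y\in\hL$ is locally analytic if $g\mapsto g(y)$ is a locally analytic function on $G$. The Lie algebra $\g$ acts on the space $\hL^{\mathrm{la}}$ of such vectors. The first two parts of the next theorem are due to Sen \cite{Sen80}, and the third to Berger and Colmez (\S6 of \cite{BC16}).

\begin{thm}\label{sen}
There is an element $\Theta=\sum_i\theta_i\otimes\partial_i\in\C_p\otimes_{\Q_p}\g$ with the following properties.
\begin{enumerate}
\item For each finite dimensional representation $V$ of $G$ over $\Q_p$, the element $\Theta$ acts on $\C_p\otimes V$ as the Sen operator. The dimension of its kernel is $\dim_K(\C_p\otimes V)^{G_K}$.
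\item The smallest $\Q_p$-subspace $\g'\subset\g$ with $\Theta\in\C_p\otimes\g'$ is the Lie algebra of the inertia subgroup, which here is $\g$.
\item We have $\sum_i\theta_i\,\partial_i(y)=0$ for all $y\in\hL^{\mathrm{la}}$.
\end{enumerate}
\end{thm}

\subsection{Adapted coordinates}
The coordinates of $\Theta$ may have different valuations. We compensate for this by giving different weights to the directions of $G$.

\begin{prop}\label{coord}
After replacing $K$ by a finite extension inside $L$ and multiplying $\Theta$ by a power of $p$, we can find a basis $\partial_1,\dots,\partial_d$ of $\g$ and rational numbers $w_1,\dots,w_d$ and $c<3$ such that the following hold.
\begin{enumerate}
\item The lattice $\g_0=\oplus_i\Z_p\partial_i$ satisfies $[\g_0,\g_0]\subset p^3\g_0$, and $G=\exp(\g_0)$.
\item $\Theta=\sum_i\theta_i\partial_i$ with $\theta_i\in\OO_{\C_p}$, $v(\theta_i)+w_i=c$ and $\frac1{p-1}<w_i<\frac p{p-1}$.
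\item Let $\overline\theta_i\in\Fb$ be the reduction of $p^{w_i-c}\theta_i$. For each $w$, the elements $\overline\theta_i$ with $w_i=w$ are linearly independent over $\F_p$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{sen}(2), the coordinates of $\Theta$ span a $\Q_p$-subspace of $\C_p$ of dimension $d$. This normed space has an orthogonal basis $\theta_1,\dots,\theta_d$, which we scale so that $0\leq v(\theta_i)<1$. Then $\Theta=\sum\theta_i\partial_i$ for a basis $\partial_i$ of $\g$. The interval $(\frac1{p-1},\frac p{p-1})$ has length $1$, so there is a rational number $c$ for which it contains all $w_i=c-v(\theta_i)$. This gives (2) and $c<3$, and orthogonality gives (3). To obtain (1), multiply $\Theta$ and all the $\partial_i$ by the same large power of $p$, and replace $K$ by the fixed field of $\exp(\g_0)$.
\end{proof}

We keep these choices until the end of \S4.1. The group $G$ is then uniform, and we use the following standard facts (see Chapters 4, 7 and 9 of \cite{DDMS99}). Put $g_i=\exp(\partial_i)$. The map $a\mapsto g_1^{a_1}\cdots g_d^{a_d}$ is a chart $\Z_p^d\cong G$, under which the cosets of $p^n\Z_p^d$ correspond to the cosets of $G_n=\exp(p^n\g_0)$. We have
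\[
[G_m,G_n]\subset G_{m+n},\qquad[G,G]\subset G_3,\qquad(\Ad(g)-1)\g_0\subset p^3\g_0\quad(g\in G).
\]
With $b_i=g_i-1$, each element of $\Lambda=\Z_p[[G]]$ is uniquely a sum $\sum_\alpha r_\alpha b^\alpha$, where $r_\alpha\in\Z_p$ and $b^\alpha=b_1^{\alpha_1}\cdots b_d^{\alpha_d}$.

\section{Completions of Iwasawa modules}

Let $\Pi$ be an admissible Banach representation of $G$ over $\Q_p$, with a $G$-stable unit ball $\Pi^\circ$. By \cite{ST02}, the dual $M=\Hom_{\Z_p}(\Pi^\circ,\Z_p)$ is a finitely generated $\Lambda$-module without $p$-torsion, and $\Pi^\circ$ is the continuous dual of the compact module $M$. The aim of this section is to embed $\Hom(\Pi,\C_p)$ in Banach spaces $M_h$ on which $\g$ acts, and whose reductions do not depend on $h$.

\subsection{Weighted bases}
Give the ring $R=\F_p[X_1,\dots,X_d]$ the grading in which $X_i$ has degree $w_i$, and write $|\alpha|=\sum\alpha_iw_i$. For $t>0$, set
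\[
\nu_t\Big(\sum r_\alpha b^\alpha\Big)=\min_\alpha\big(v(r_\alpha)+t|\alpha|\big).
\]
We filter $\Lambda/p$ by the least $|\alpha|$ which occurs in an element.

\begin{lem}\label{graded}
For $t\leq1/4$, the function $\nu_t$ defines a ring filtration on $\Lambda$. Its graded ring is $R[\epsilon]$, where $X_i$ and $\epsilon$ are the symbols of $b_i$ and $p$. Likewise, $\gr(\Lambda/p)=R$.
\end{lem}

\begin{proof}
Let $i<j$. As $[G,G]\subset G_3$, the coordinates of $g_jg_i$ and $g_ig_j$ are congruent mod $p^3$. Expanding by the binomial formula, we get $b_jb_i-b_ib_j=g_jg_i-g_ig_j=\sum r_\alpha b^\alpha$, where $p\mid r_\alpha$ unless some $\alpha_l\geq p^3$. We have $t(w_i+w_j)<1$ and $w_i+w_j<p^3w_l$. Hence there is a $\delta>0$ such that
\[
\nu_t(b_jb_i-b_ib_j)\geq t(w_i+w_j)+\delta\qquad\text{for all }i<j.
\]
Therefore a word in the $b_i$ of degree $D$ differs from the corresponding ordered monomial by a convergent sum of terms $ru$, where $r\in\Z_p$, $u$ is a word, and $v(r)+t\deg u\geq tD+\delta$. Repeating this procedure and passing to the limit gives
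\[
\nu_t(b^\alpha b^{\alpha'}-b^{\alpha+\alpha'})\geq t|\alpha+\alpha'|+\delta.
\]
All the assertions follow from this inequality and its reduction mod $p$.
\end{proof}

\begin{prop}\label{basis}
There exist a finitely generated graded $R$-module $\overline M$ with a homogeneous $\F_p$-basis $(\overline e_\beta)$ of rational degrees $d_\beta\geq0$, a decomposition $M=\prod_\beta\Z_pe_\beta$, and a number $t_0>0$, with the following property. If $b_ie_\beta=\sum_\gamma r_{i\beta\gamma}e_\gamma$, then
\[
v(r_{i\beta\gamma})+t_0(d_\gamma-d_\beta-w_i)\geq0\qquad\text{and}\qquad X_i\overline e_\beta=\sum_{d_\gamma=d_\beta+w_i}\overline r_{i\beta\gamma}\,\overline e_\gamma.
\]
\end{prop}

\begin{proof}
Write $M=\Lambda^s/N$, let $\overline N$ be the image of $N$ in $(\Lambda/p)^s$, and put $\overline M=R^s/\gr\,\overline N=\gr(M/p)$. Choose a set $\mathcal B$ of monomials in $\Lambda^s$ whose symbols form a basis of $\overline M$, and let $e_\beta$ be their images in $M$. The map $\prod_\beta\Z_p\to M$ which they define is bijective mod $p$, since it is so on graded modules. As $M$ has no $p$-torsion, it is an isomorphism.

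Choose finitely many $n_j\in N$ such that the symbols of their reductions $\overline n_j\neq0$ generate $\gr\,\overline N$. Take $t_0\leq1/4$ so small that $t_0\deg\overline n_j<1$ for all $j$. The symbol of $n_j$ for $\nu_{t_0}$ is then the symbol of $\overline n_j$. It follows that $R[\epsilon]^s$ is the sum of $\gr\,N$ and the $\F_p[\epsilon]$-span of the symbols of $\mathcal B$. The values of $\nu_{t_0}$ are discrete and $N$ is closed. So by successive approximation, each $y\in\Lambda^s$ is congruent mod $N$ to a convergent linear combination $y'$ of $\mathcal B$ with $\nu_{t_0}(y')\geq\nu_{t_0}(y)$. Taking for $y$ the product of $b_i$ with an element of $\mathcal B$ gives the inequality. The formula for $X_i\overline e_\beta$ follows by reduction mod $p$.
\end{proof}

\subsection{The spaces $M_h$}
Let $(e_\beta^*)$ be the orthonormal basis of $\Pi$ dual to $(e_\beta)$. We identify $x\in\Hom(\Pi,\C_p)$ with the formal sum $\sum x_\beta e_\beta$, where $x_\beta=x(e_\beta^*)$ is a bounded family, and we put $v_\infty(x)=\inf v(x_\beta)$. The group $G$ acts $\C_p$-linearly by $gx=x\circ g^{-1}$, and $\Lambda$ does not decrease $v_\infty$.

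For an integer $h\geq2$ with $p^{-h}<t_0$, let $M_h$ be the $\C_p$-Banach space of sums $x=\sum x_\beta e_\beta$ such that $v(x_\beta)+p^{-h}d_\beta\to\infty$, with the valuation
\[
v_h(x)=\min_\beta\big(v(x_\beta)+p^{-h}d_\beta\big).
\]
It contains $\Hom(\Pi,\C_p)$, and on this subspace we have
\begin{equation}\label{concave}
v_h\geq v_\infty,\qquad v_{h+1}\geq\tfrac1p\,v_h+\big(1-\tfrac1p\big)v_\infty.
\end{equation}
For an operator $T$ on $M_h$, write $v_h(T)=\inf_{x\neq0}(v_h(Tx)-v_h(x))$. The orthonormal basis $p^{-d_\beta/p^h}e_\beta$ identifies the reduction of the unit ball of $M_h$ with $\Fb\otimes\overline M$.

\begin{lem}\label{action}
The action of $G$ on $M$ extends to an isometric and locally analytic action on $M_h$. We have $v_h(b_i)\geq w_i/p^h$, and $p^{-w_i/p^h}b_i$ reduces to multiplication by $X_i$.
\end{lem}

\begin{proof}
Put $t=p^{-h}$. By Proposition \ref{basis},
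\[
v(r_{i\beta\gamma})+t(d_\gamma-d_\beta-w_i)\geq(1-t/t_0)\,v(r_{i\beta\gamma})\geq0,
\]
and the left hand side vanishes only if $r_{i\beta\gamma}$ is a unit and $d_\gamma=d_\beta+w_i$. This proves the assertions about $b_i$. The element $g_1^{a_1}\cdots g_d^{a_d}$ acts by $\sum_\alpha\binom a\alpha b^\alpha$. The operator norms of the $b^\alpha$ decay exponentially, so this is a locally analytic function of $a$ by Amice's criterion \cite{Am64}. It is an isometry because it differs from the identity by an operator of norm less than $1$.
\end{proof}

In particular, $\g$ acts on $M_h$. Put $A_{i,n}=g_i^{p^n}-1$, and define operators on $M_h$ by
\[
Y_{i,h}=p^{-w_i}A_{i,h},\qquad Z_{i,h}=p^{-w_i/p}A_{i,h-1},\qquad\Theta_h=p^{h-c}\Theta.
\]
To keep track of error terms, let $\mathcal R$ be the ring of sequences $(T_h)_h$, where $T_h$ is an operator on $M_h$ with $v_h(T_h)\geq0$. Let $\mathcal I$ be the two-sided ideal of sequences with $\liminf_hv_h(T_h)>0$. Then $\mathcal R/\mathcal I$ is an $\Fb$-algebra.

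\begin{prop}\label{estimates}
The sequences $Y_i=(Y_{i,h})$, $Z_i=(Z_{i,h})$ and $(\Theta_h)$ lie in $\mathcal R$, and the following hold.
\begin{enumerate}
\item $Y_{i,h}$ reduces to multiplication by $X_i^{p^h}$ on $\Fb\otimes\overline M$.
\item In $\mathcal R/\mathcal I$, the $Z_i$ commute with each other and $Z_i^p=Y_i$.
\item We have $v_h(p^h\partial_i)\geq w_i$, and $(\Theta_h)=\sum_i\overline\theta_iY_i$ in $\mathcal R/\mathcal I$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $A_{i,n+1}\in A_{i,n}^p+pA_{i,n}\Z_p[A_{i,n}]$. So if $v_h(A_{i,n})\geq s>0$, then $v_h(A_{i,n+1})\geq\min(ps,1+s)$. Since $w_i/p<\frac1{p-1}<w_i$, induction gives
\[
v_h(A_{i,n})\geq p^{n-h}w_i\quad(n\leq h),\qquad v_h(A_{i,n})\geq w_i+n-h\quad(n\geq h).
\]
Thus $Y_i,Z_i\in\mathcal R$. In the first $h$ steps we have $ps<1+s$, which proves (1). The last of these steps shows that $v_h(Y_{i,h}-Z_{i,h}^p)\geq1-(1-\frac1p)w_i$, a positive constant.

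If $n\geq h$, the estimates above imply $v_h(g-1)\geq n-h$ for all $g\in G_n$. The commutator of $g_i^{p^{h-1}}$ and $g_j^{p^{h-1}}$ lies in $G_{2h-2}$, so $v_h([A_{i,h-1},A_{j,h-1}])\geq h-2$. This completes the proof of (2).

Finally, $p^h\partial_i=\log(1+A_{i,h})$. For $n\geq2$ we have $v(n)\leq\frac{n-1}{p-1}$, and hence $v_h(A_{i,h}^n/n)\geq w_i+(w_i-\frac1{p-1})$. Therefore $(p^{h-w_i}\partial_i)_h$ lies in $\mathcal R$ and is congruent to $Y_i$ mod $\mathcal I$. Part (3) follows, because $\Theta_h=\sum_i(p^{w_i-c}\theta_i)(p^{h-w_i}\partial_i)$.
\end{proof}

\section{Periods of admissible representations}

In this section we prove Theorem A. We show that the translates of an equivariant map $\Pi\to\C_p$ span a space whose reduction lies in a fixed finite dimensional part of $\Fb\otimes\overline M$.

\subsection{The finiteness theorem}
Let $U\subset\Hom(\Pi,\C_p)$ be a finite dimensional $\C_p$-subspace. Let $\mathcal J_U$ be the set of $(T_h)\in\mathcal R$ for which there is a $\delta>0$ such that
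\[
v_h(T_hx)\geq v_\infty(x)+\delta\qquad\text{for all }x\in U
\]
once $h$ is large enough. This is a left ideal which contains $\mathcal I$. By Proposition \ref{estimates}(2), we obtain an ideal
\[
\mathfrak a_U=\{Q\in\Fb[X_1,\dots,X_d]:Q(Y_1,\dots,Y_d)\in\mathcal J_U/\mathcal I\}.
\]
Write $Q^\varphi$ for the polynomial obtained by raising the coefficients of $Q$ to the $p$-th power. The next result is the main step, and it relies on the boundedness of the elements of $U$.

\begin{prop}\label{frob}
The ideal $\mathfrak a_U$ is homogeneous and is stable under $Q\mapsto Q^\varphi$.
\end{prop}

\begin{proof}
Let $Q=\sum_{E\leq D}Q_E$ be a nonzero element of $\mathfrak a_U$, where $Q_E$ is homogeneous of degree $E$ and $Q_D\neq0$. We claim that $Q_D^\varphi\in\mathfrak a_U$.

Lift the nonzero coefficients of $Q_E$ to $\OO_{\C_p}$, and let $T_{E,h}$ be the result of substituting the $A_{i,h}$ in the ordered monomials. Then $\sum_Ep^{-E}T_{E,h}$ represents $Q(Y)$ on $M_h$, while $p^{-E/p}T_{E,h}$ represents $Q_E(Z)$ on $M_{h+1}$.

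Let $x\in U$ and put $y=\sum_Ep^{-E}T_{E,h}x$. Since $A_{i,h}\in\Lambda$, we have $v_\infty(y)\geq v_\infty(x)-D$. For $h$ large, we also have $v_h(y)\geq v_\infty(x)+\delta$. By \eqref{concave},
\[
v_{h+1}(y)\geq v_\infty(x)+\delta/p-(1-\tfrac1p)D.
\]
On the other hand, $v_{h+1}(p^{-E}T_{E,h}x)\geq v_\infty(x)-(1-\frac1p)E$ for each $E$. Subtracting the terms with $E<D$ from $y$ and multiplying by $p^{(1-1/p)D}$, we get
\[
v_{h+1}(p^{-D/p}T_{D,h}x)\geq v_\infty(x)+\min\Big(\delta/p,\ (1-\tfrac1p)\min_{E<D}(D-E)\Big),
\]
where $E$ runs over the finitely many degrees which occur in $Q$. Thus $Q_D(Z)\in\mathcal J_U/\mathcal I$. The same is then true of $Q_D(Z)^p$, which equals $Q_D^\varphi(Y)$ by Proposition \ref{estimates}(2). This proves the claim.

The coefficients of $Q_D$ lie in a finite field, so repeated application of the claim gives $Q_D\in\mathfrak a_U$. By induction on the number of components, each $Q_E$ and each $Q_E^\varphi$ lies in $\mathfrak a_U$.
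\end{proof}

We now bring in the Sen operator.

\begin{prop}\label{radical}
Let $f:\Pi\to\C_p$ be equivariant, and let $U$ be spanned by finitely many translates $gf$ with $g\in G$. Then $\mathfrak a_U$ contains a power of each $X_i$.
\end{prop}

\begin{proof}
We may assume that $v_\infty(f)\geq0$. By equivariance, the $\beta$-coordinate of $gf$ is $g^{-1}(f_\beta)$. Lemma \ref{action} therefore shows that $f_\beta\in\hL^{\mathrm{la}}$, and that the $\beta$-coordinate of $\partial_if\in M_h$ is $-\partial_i(f_\beta)$. By Theorem \ref{sen}(3), we have $\Theta f=0$ in $M_h$.

Let $\mathfrak h=p^h\OO_{\C_p}\otimes\g_0$, and let $\mathcal U\subset M_h$ be the $\OO_{\C_p}$-span of the vectors $\xi_1\cdots\xi_nf$ with $n\geq0$ and $\xi_j\in\mathfrak h$. By Proposition \ref{estimates}(3), $v_h\geq0$ on $\mathcal U$. Put $\kappa=3-c>0$. We have $[\Theta_h,\mathfrak h]\subset p^\kappa\mathfrak h$ and $\Theta_hf=0$, so $\Theta_h\mathcal U\subset p^\kappa\mathcal U$. For $g\in G$ we have $\Ad(g^{-1})\Theta_h-\Theta_h\in p^\kappa\mathfrak h$, so $\Ad(g^{-1})\Theta_h$ also maps $\mathcal U$ into $p^\kappa\mathcal U$. Consequently,
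\[
v_h(\Theta_h^ngf)=v_h\big((\Ad(g^{-1})\Theta_h)^nf\big)\geq n\kappa.
\]

Choose a basis of $U$ consisting of translates of $f$. There is a constant $C$ such that the coordinates of any $x\in U$ in this basis have valuation at least $v_\infty(x)-C$. Hence $(\Theta_h^n)\in\mathcal J_U$ as soon as $n\kappa>C$. By Proposition \ref{estimates}(3), the radical of $\mathfrak a_U$ contains $\sum_i\overline\theta_iX_i$.

By Proposition \ref{frob}, this radical is homogeneous and stable under $\varphi$. So it contains
\[
\sum_{w_i=w}\overline\theta_i^{\,p^j}X_i\qquad\text{for all }w\text{ and all }j\geq0.
\]
For each $w$, the Moore determinant of the $\overline\theta_i$ with $w_i=w$ is nonzero by Proposition \ref{coord}(3). These linear forms therefore span a space containing all the $X_i$.
\end{proof}

\begin{thm}\label{thmA}
Every equivariant linear map $f:\Pi\to\C_p$ has finite dimensional image.
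\end{thm}

\begin{proof}
Admissibility is preserved by restriction to an open subgroup, so the replacement of $K$ in Proposition \ref{coord} is harmless. Let $\overline M_0\subset\Fb\otimes\overline M$ be the submodule of elements killed by a power of each $X_i$. It is finitely generated, and hence finite dimensional over $\Fb$.

Let $U$ be as in Proposition \ref{radical}. There are $n$ and $\delta>0$ such that $v_h(Y_{i,h}^nx)\geq v_\infty(x)+\delta$ for all $i$, all $x\in U$ and all large $h$. By Lemma \ref{uniform} below, for $h$ large we get $v_h(Y_{i,h}^nx)>v_h(x)$ for all nonzero $x\in U$. By Proposition \ref{estimates}(1), the reduction of the unit ball of $U\subset M_h$ lies in $\overline M_0$. Gaussian elimination in the orthonormal basis of $M_h$ shows that this reduction has dimension $\dim U$. Thus $\dim U\leq\dim\overline M_0$.

The bound does not depend on $U$, so the $\C_p$-span $U_f$ of all the translates of $f$ is finite dimensional. By equivariance, $U_f$ is also the span of the maps $\sigma\circ f$ for $\sigma\in G_K$. It is therefore stable under the semilinear action $x\mapsto\sigma\circ x$. Choose $z_1,\dots,z_r\in\Pi$ such that evaluation at these vectors is an isomorphism $U_f\cong\C_p^r$, and let $f_1,\dots,f_r$ be the basis with $f_i(z_j)=\delta_{ij}$. By uniqueness, each $f_i$ is fixed by $G_K$, so it takes values in $K$. Then $f=\sum_if(z_i)f_i$ takes values in $\sum_iKf(z_i)$.
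\end{proof}

It remains to prove the lemma used above.

\begin{lem}\label{uniform}
Let $U\subset\Hom(\Pi,\C_p)$ be a subspace of finite dimension $r$ and let $\delta>0$. For $h$ large, we have $v_h(x)<v_\infty(x)+\delta$ for all nonzero $x\in U$.
\end{lem}

\begin{proof}
Fix $\eta>0$. We claim there are indices $\beta_1,\dots,\beta_r$ such that $v_\infty(x)\geq\min_jv(x_{\beta_j})-r\eta$ on $U$. Choose $u\in U$ and $\beta_1$ with $u_{\beta_1}=1$ and $v_\infty(u)\geq-\eta$. Write $x=x_{\beta_1}u+x'$. Then $x'$ lies in the hyperplane of $U$ where the $\beta_1$-coordinate vanishes, and $v(x'_\beta)\geq\min(v(x_\beta),v(x_{\beta_1}))-\eta$. The claim follows by induction on $r$.

It implies $v_h(x)\leq v_\infty(x)+r\eta+p^{-h}\max_jd_{\beta_j}$. Now take $\eta$ small and then $h$ large.
\end{proof}

\subsection{Multiplicities and de Rham periods}
Closed subrepresentations of $\Pi$ are admissible, and they satisfy the descending chain condition because $M$ is noetherian (see \cite{ST02}). In particular, $\Pi$ has a largest finite dimensional quotient $\Pi_{\mathrm{fin}}$. The following completes the proof of Theorem A.

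\begin{cor}\label{cormult}
The $K$-dimension of $\Hom_{G_K}(\Pi,\C_p)$ equals the dimension of the kernel of the Sen operator of $\Pi_{\mathrm{fin}}$.
\end{cor}

\begin{proof}
By Theorem \ref{thmA}, this space is $(\C_p\otimes\Pi_{\mathrm{fin}}^\vee)^{G_K}$. Now apply Theorem \ref{sen}(1), noting that an operator and its transpose have kernels of the same dimension.
\end{proof}

\begin{cor}\label{cordR}
If $\mu_{p^\infty}\subset L$, then every equivariant linear map $f:\Pi\to\mathrm B_{\mathrm{dR}}^+$ has finite dimensional image.
\end{cor}

\begin{proof}
Let $\Pi_n=f^{-1}(\mathrm{Fil}^n\mathrm B_{\mathrm{dR}}^+)$. The twist $\Pi_n(-n)$ is an admissible representation of $G$, and $f$ induces a map $\Pi_n(-n)\to\C_p$ with kernel $\Pi_{n+1}(-n)$. By Theorem \ref{thmA}, each $\Pi_n$ has finite codimension in $\Pi$. The sequence $\Pi_n$ is stationary and its intersection is $\ker f$.
\end{proof}

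\section{Normal bases and quotients}

In this section $G$ need not be a Lie group. Until the end of \S5.2 we assume that $L/K$ is deeply ramified, meaning that the differents of its finite subextensions have unbounded valuation. Equivalently, $\hL$ is perfectoid (see \S2 of \cite{CG96} and \S6.6 of \cite{GR03}).

For a $K$-Banach space $B$ and a $K$-linear map $\lambda:\hL\to B$, define an equivariant map
\[
\Phi_\lambda:\hL\to\CC(G,B),\qquad\Phi_\lambda(x)(g)=\lambda(gx).
\]
We first make $\Phi_\lambda$ surjective by choosing $\lambda$ mod $\pi$. We then control its kernel by choosing a generic lift.

\subsection{The representation $\OO_L/\pi$}
Let $L^\flat$ be the tilt of $\hL$, with ring of integers $\OO^\flat=\varprojlim_{x\mapsto x^q}\OO_L/\pi$ (see \S3 of \cite{Sc12}). It is a perfect complete field containing $k$, with the same value group as $\hL$. The multiplicative map $x\mapsto x^\sharp$ induces an equivariant isomorphism of $k$-algebras $\OO^\flat/\varpi\cong\OO_L/\pi$ whenever $|\varpi^\sharp|=|\pi|$. Each element of $\OO_{\hL}$ has the form $\sum x_n^\sharp\pi^n$, so $G$ acts faithfully on $\OO^\flat$.

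Multiplying $\varpi$ by a unit, we arrange that $\varpi^\sharp/\pi\equiv1\bmod\pi$. Then $g(\varpi)/\varpi\equiv1\bmod\varpi$, that is,
\begin{equation}\label{varpi}
g(\varpi^{-1})-\varpi^{-1}\in\OO^\flat\qquad(g\in G).
\end{equation}
So multiplication by $\varpi^{-1}$ identifies $\OO_L/\pi$ with the subrepresentation $\varpi^{-1}\OO^\flat/\OO^\flat$ of the smooth $k$-linear representation $S=L^\flat/\OO^\flat$.

\begin{lem}\label{coeff}
The space $\CC^\infty(G,k)$ is spanned by the functions $g\mapsto\ell(gs)$, where $s\in S$ and $\ell\in\Hom_k(S,k)$.
\end{lem}

\begin{proof}
Let $\mu$ be a linear form on $\CC^\infty(G,k)$ which kills these functions. We view $\mu$ as a measure, against which we can integrate continuous $L^\flat$-valued functions. The assumption says that $\int g(y)\,d\mu\in\OO^\flat$ for all $y\in L^\flat$.

Let $x\in\OO^\flat$ and take $y=\varpi^{-q^n}x$. Raising \eqref{varpi} to the power $q^n$ gives $g(y)\equiv\varpi^{-q^n}g(x)\bmod\OO^\flat$. Hence $\int g(x)\,d\mu\in\varpi^{q^n}\OO^\flat$ for all $n$, and this integral is zero. The $L^\flat$-span of the functions $g\mapsto g(x)$ is a unital algebra which separates the points of $G$. It is dense in $\CC(G,L^\flat)$ by Kaplansky's version of the Stone--Weierstrass theorem \cite{Ka50}, so $\mu=0$.
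\end{proof}

\begin{lem}\label{sum}
For any countable family $(V_j)$ of finite subrepresentations of $S$, the direct sum $\oplus_jV_j$ embeds equivariantly in $\OO_L/\pi$.
\end{lem}

\begin{proof}
A nonzero element of $S$ has a well defined absolute value, which is greater than $1$. Suppose that we have embedded $V_1\oplus\dots\oplus V_{j-1}$ in $\varpi^{-1}\OO^\flat/\OO^\flat$, with image $F$. As $F$ is finite, there is a $\rho$ with $1<\rho\leq|\varpi|^{-1}$ such that $|s|\geq\rho$ for all nonzero $s\in F$.

The map $s\mapsto s^{1/q^n}$ is an equivariant $k$-linear automorphism of $S$. For $n$ large, it sends all nonzero elements of $V_j$ to elements of absolute value less than $\rho$. The image of $V_j$ then lies in $\varpi^{-1}\OO^\flat/\OO^\flat$ and meets $F$ trivially, so we can continue by induction.
\end{proof}

\begin{prop}\label{surj}
Let $B$ be $K$ or $c_0$, with unit ball $B^\circ$. There is a nonempty open subset $\mathcal V$ of the Banach space $\Hom_K(\hL,B)$ such that $\Phi_\lambda(\OO_{\hL})=\CC(G,B^\circ)$ for all $\lambda\in\mathcal V$.
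\end{prop}

\begin{proof}
The space $\CC^\infty(G,k)$ has countable dimension. By Lemma \ref{coeff}, it is spanned by a sequence of functions $g\mapsto\ell_j(gs_j)$. Let $V_j$ be the finite subrepresentation generated by $s_j$, and let $(\varepsilon_n)$ be a basis of $B^\circ/\pi$. By Lemma \ref{sum}, we may embed $\oplus_{j,n}V_j$ in $\OO_L/\pi$. Define $\overline\lambda$ on the summand indexed by $(j,n)$ by $s\mapsto\ell_j(s)\varepsilon_n$, and extend it to a $k$-linear map $\overline\lambda:\OO_L/\pi\to B^\circ/\pi$.

Let $\mathcal V$ be the set of $\OO_K$-linear lifts $\lambda:\OO_{\hL}\to B^\circ$ of $\overline\lambda$. It is open, and it is nonempty because $\OO_{\hL}$ is the $\pi$-adic completion of a free $\OO_K$-module. For $\lambda\in\mathcal V$, the map $\Phi_\lambda:\OO_{\hL}\to\CC(G,B^\circ)$ is surjective mod $\pi$ by construction. By completeness, it is surjective.
\end{proof}

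\subsection{Generic lifts}
We can now prove Theorem B.

\begin{thm}\label{thmB}
1. There is a $\lambda\in\Hom_K(\hL,K)$ such that $\Phi_\lambda(\OO_{\hL})=\CC(G,\OO_K)$ and such that $\Phi_\lambda$ maps $L$ bijectively to $\CC^\infty(G,K)$.

2. Every equivariant $K$-linear map $\Psi:\CC(G,K)\to\hL$ is zero.
\end{thm}

\begin{proof}
Let $K'/K$ be a finite Galois subextension of $L$, with basis $(x_j)$. The map $\Phi_\lambda$ sends $K'$ to the functions on $\Gal(K'/K)$, bijectively if and only if $\det(\lambda(gx_j))_{g,j}\neq0$. This determinant is a polynomial in $\lambda|_{K'}$, and it is a nonzero polynomial by the usual normal basis theorem. The restriction map $\Hom_K(\hL,K)\to\Hom_K(K',K)$ is surjective by Hahn--Banach, hence open. So the condition defines a dense open subset of $\Hom_K(\hL,K)$. There are countably many $K'$, and by Baire's theorem some $\lambda\in\mathcal V$ satisfies all these conditions. This proves (1).

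For (2), let $H'\subset H$ be open normal subgroups of $G$. The element $\Psi(1_{H'})$ lies in $L^{H'}$, and its trace to $L^H$ is $\Psi(1_H)$. As $H'$ shrinks, $\Psi(1_{H'})$ stays bounded while the valuation of the different of $L^{H'}/L^H$ tends to infinity. So these traces tend to $0$, and $\Psi(1_H)=0$. The translates of the functions $1_H$ span a dense subspace of $\CC(G,K)$, whence $\Psi=0$.
\end{proof}

The following is a more precise form of Theorem C.

\begin{thm}\label{thmC}
Let $E\subset\hL$ be a countable union of compact sets. There is a nonzero closed $G$-stable $K$-subspace $W\subset\hL$ such that $\hL/W\cong\CC(G,c_0)$ and $W\cap E\subset\{0\}$. Every separable $K$-Banach representation of $G$ is isomorphic to a closed subrepresentation of $\hL/W$. If $G$ is a $p$-adic Lie group, we can take $E\supset\hL^{\mathrm{la}}$.
\end{thm}

\begin{proof}
Let $Z\subset\hL\setminus\{0\}$ be compact. The set of $\lambda\in\Hom_K(\hL,c_0)$ which do not vanish anywhere on $Z$ is open, and we claim it is dense. By Hahn--Banach and compactness, there are a map $\lambda':\hL\to K^r$ and an $\eta>0$ with $|\lambda'|\geq\eta$ on $Z$. Let $\lambda$ and $n\geq1$ be given. Since $\lambda(Z)$ is compact, all coordinates beyond some index $n_0$ are smaller than $|\pi|^n\eta$ on $\lambda(Z)$. Place $\lambda'$ in the coordinates $n_0+1,\dots,n_0+r$. Then $\lambda+\pi^n\lambda'$ does not vanish anywhere on $Z$, which proves the claim.

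The set $E\setminus\{0\}$ is a countable union of such sets $Z$. By Baire's theorem and Proposition \ref{surj}, there is a $\lambda$ for which $\Phi_\lambda$ is surjective and $\ker\lambda\cap E\subset\{0\}$. Put $W=\ker\Phi_\lambda\subset\ker\lambda$. By the open mapping theorem, $\hL/W\cong\CC(G,c_0)$. We have $W\neq0$, because $\hL^G=K$ whereas $\CC(G,c_0)^G=c_0$.

If $B$ is a separable Banach representation, the orbit map $B\to\CC(G,B)$ is continuous and equivariant. It is a closed embedding, since evaluation at $1$ is a left inverse. As a Banach space, $B$ is isomorphic to $c_0$ or to some $K^r$, so $\CC(G,B)$ is a closed subrepresentation of $\CC(G,c_0)$.

Finally, suppose that $G$ is a $p$-adic Lie group, and let $H$ be a uniform open subgroup. Put
\[
E_n=\{x\in\hL:v(x)\geq-n,\ \text{and }v(gx-x)\geq j-n\text{ for all }j\geq0,\ g\in H^{p^j}\}.
\]
A locally analytic function on $H$ is Lipschitz, so $\hL^{\mathrm{la}}\subset\cup_nE_n$. By the Ax--Sen--Tate theorem, each element of $E_n$ is congruent modulo $p^{j-n-2}\OO_{\hL}$ to an element of the fixed field of $H^{p^j}$, which is a finite extension of $K$. So the closed and bounded set $E_n$ is totally bounded, and hence compact.
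\end{proof}

\subsection{Examples}\label{examples}
We conclude by describing what the theorems say for three familiar extensions.

1. Let $L/K$ be the unramified $\Z_p$-extension. Lenstra's theorem for the residue fields gives $\OO_L/\pi\cong\CC^\infty(G,k)$. If $\lambda$ lifts evaluation at $1$, then $\Phi_\lambda$ is an isomorphism mod $\pi$, so $\hL\cong\CC(G,K)$. This representation is admissible and infinite dimensional. Thus Theorem A and the second half of Theorem B fail without their ramification hypotheses.

2. Let $L=K(\mu_{p^\infty})$. By Tate's theorem, no nonzero $x\in\C_p$ satisfies $g(x)=\chi_{\mathrm{cyc}}(g)x$ for all $g$. By Theorem C, there is nevertheless an $x\in\hL\setminus W$ with
\[
g(x)\equiv\chi_{\mathrm{cyc}}(g)x\bmod W\qquad(g\in G_K).
\]
Here $W$ is a closed Galois stable subspace which contains no nonzero algebraic number, and indeed no nonzero finite dimensional subrepresentation.

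3. Let $L$ be generated by the $p$-power torsion of an elliptic curve over $K$ with good supersingular reduction, whose formal group has geometric endomorphism ring $\Z_p$. By \cite{Se67}, the inertia subgroup of $G$ is open in $\mathrm{GL}_2(\Z_p)$. If $V$ is the rational Tate module, then $(\mathrm{Sym}^{2n}V)(-n)$ is irreducible and has $0$ as a Sen weight, so it embeds in $\hL$ for every $n\geq0$. Now let $\Pi$ be an infinite dimensional, topologically irreducible, admissible Banach representation of $\mathrm{GL}_2(\Q_p)$. The $G$-finite vectors of the dual of $\Pi$ form the finite dimensional space $\Pi_{\mathrm{fin}}^\vee$. This space is stable under $\mathrm{GL}_2(\Q_p)$, because any two compact open subgroups are commensurable. It is therefore zero, and Theorem A gives $\Hom_G(\Pi,\hL)=0$. Yet $\Pi|_G$ is a subquotient of $\hL$, by Theorem C applied to $K\otimes_{\Q_p}\Pi$.

\begin{thebibliography}{DDMS99}
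\bibitem[Am64]{Am64} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964).
\bibitem[APZ08]{APZ08} V. Alexandru, N. Popescu and A. Zaharescu, \emph{Analytic normal basis theorem}, Cent. Eur. J. Math. 6 (2008).
\bibitem[Ar12]{Ar12} K. Ardakov, \emph{Prime ideals in nilpotent Iwasawa algebras}, Invent. Math. 190 (2012).
\bibitem[AW13]{AW13} K. Ardakov and S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013).
\bibitem[Ax70]{Ax70} J. Ax, \emph{Zeros of polynomials over local fields: the Galois action}, J. Algebra 15 (1970).
\bibitem[BC16]{BC16} L. Berger and P. Colmez, \emph{Th\'eorie de Sen et vecteurs localement analytiques}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[CG96]{CG96} J. Coates and R. Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. 124 (1996).
\bibitem[Ch08]{Ch08} C.-L. Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. 12 (2008).
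\bibitem[DDMS99]{DDMS99} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem[FM78]{FM78} J. Fresnel and B. de Mathan, \emph{Alg\`ebres $L^1$ $p$-adiques}, Bull. Soc. Math. France 106 (1978).
\bibitem[GPP26]{GPP26} H. Gao, G. Porat and L. Poyeton, \emph{de Rham theory and locally analytic vectors}, arXiv:2608.00845.
\bibitem[GR03]{GR03} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.
\bibitem[Ka50]{Ka50} I. Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. 1 (1950).
\bibitem[Le85]{Le85} H. W. Lenstra, \emph{A normal basis theorem for infinite Galois extensions}, Indag. Math. 47 (1985).
\bibitem[Sc12]{Sc12} P. Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).
\bibitem[Se67]{Se67} J.-P. Serre, \emph{Sur les groupes de Galois attach\'es aux groupes $p$-divisibles}, Proc. Conf. Local Fields (Driebergen), Springer, 1967.
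\bibitem[Sen80]{Sen80} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980).
\bibitem[ST02]{ST02} P. Schneider and J. Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. 127 (2002).
\bibitem[ST03]{ST03} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\bibitem[Ta67]{Ta67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen), Springer, 1967.
\end{thebibliography}

\end{document}
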